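\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title{Growth exponents for self-similar random quotients\\ of the line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
B\"aumler and Hutchcroft proved that distances in self-similar random quotients of the
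line have a growth exponent, and that it is less than one unless the quotient is trivial.
We give a short proof based on one linear recursion, obtained by cutting an interval in
half. It needs no tail estimate, no submultiplicativity, and no separate comparison of
the diameter with the distance between the endpoints. The same method gives their theorem
on effective resistances without passing through vertex extremal length.}
\end{center}

\section{Introduction}

\subsection{Distances in self-similar random quotients}

This note concerns spaces obtained by gluing the real line to itself at random. As in
B\"aumler and Hutchcroft \cite{BH}, the gluing is described by a random closed subset
$\cX$ of $\Omega=\{\{x,y\}\subset\R: x\neq y\}$. The \emph{restriction} of $\cX$ to an
interval consists of the pairs with both points in that interval. The hypotheses are as
follows.
\begin{itemize}
\item[(I)] \textbf{Independence:} The restrictions of $\cX$ to
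$[a_1,b_1],\ldots,[a_k,b_k]$ are independent whenever
$a_1\leq b_1\leq\cdots\leq a_k\leq b_k$.
\item[(T)] \textbf{Translation invariance:} The law of $\cX$ is preserved by
$x\mapsto x+a$ for all $a\in\R$.
\item[(S)] \textbf{Scale invariance:} The law of $\cX$ is preserved by
$x\mapsto\lambda x$ for all $\lambda>0$.
\end{itemize}
Sets of this kind encode the Brownian trace, self-similar long-range percolation, the
infinite continuum random tree and matings of trees; see \cite[Section 1.1]{BH}.

A \emph{route} from $x$ to $y$ in an interval $I$ is a sequence
$x=u_0,v_0,\ldots,u_\ell,v_\ell=y$ of points of $I$ such that $\{v_i,u_{i+1}\}\in\cX$ for
$0\leq i<\ell$. Given $\eps>0$, its \emph{cost} is $\eps\ell+\sum_{i=0}^\ell|u_i-v_i|$,
and $d^{(\eps)}_I(x,y)$ denotes the infimum of the costs of these routes. Our aim is to
give a simple proof of the main theorem of \cite{BH}.

\begin{theorem}[{\cite[Theorem 1.1]{BH}}]\label{thm:main}
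Assume \emph{(I)}, \emph{(T)} and \emph{(S)}. There is a number $\theta\in[0,1]$ for
which, as $\eps\downarrow0$,
\[
\E\Bigl[d^{(\eps)}_{[0,1]}(0,1)\Bigr]=\eps^{1-\theta+o(1)}
\qquad\text{and}\qquad
\E\Bigl[\sup_{x,y\in[0,1]}d^{(\eps)}_{[0,1]}(x,y)\Bigr]=\eps^{1-\theta+o(1)}.
\]
If $\p(\cX\neq\varnothing)>0$, then $\theta<1$.
\end{theorem}

\noindent\textbf{The discrete version.}
Call $[u,u+1]$ the \emph{cell} of the integer $u$. For integers $a<b$, the
\textbf{block graph} $G_{[a,b]}$ is the simple graph on $\{a,\ldots,b-1\}$ in which two
distinct vertices are adjacent if they are consecutive, or if some pair of $\cX$ has one
point in each of their cells. Let $D_{[a,b]}$ be its graph metric.

\begin{theorem}[{\cite[Theorem 1.2]{BH}}]\label{thm:discrete}
With the hypotheses and the exponent of Theorem~\ref{thm:main}, as $n\to\infty$,
\[
\E\bigl[D_{[0,n]}(0,n-1)\bigr]=n^{\theta+o(1)}
\qquad\text{and}\qquad
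\E\Bigl[\max_{x,y}D_{[0,n]}(x,y)\Bigr]=n^{\theta+o(1)}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}, which uses nothing beyond Fekete's
lemma and the inequalities of Markov, Chebyshev, H\"older and Minkowski.

\subsection{Effective resistances}

Write $R_{[a,b]}$ for the effective resistance in $G_{[a,b]}$ with unit conductances, and
$\Delta_n$ for the largest degree in $G_{[0,n]}$. The resistance theorem of \cite{BH} has
one more hypothesis:
\begin{itemize}
\item[(L)] $\p(\Delta_n>n^\eta)\to0$ as $n\to\infty$, for every $\eta>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.5]{BH}}]\label{thm:res}
Assume \emph{(I)}, \emph{(T)}, \emph{(S)} and \emph{(L)}. There is a number
$\theta_\res\in[0,1]$ for which, as $n\to\infty$,
\[
\E\bigl[R_{[0,n]}(0,n-1)\bigr]=n^{\theta_\res+o(1)}
\qquad\text{and}\qquad
\E\Bigl[\max_{x,y}R_{[0,n]}(x,y)\Bigr]=n^{\theta_\res+o(1)}.
\]
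\end{theorem}

The original proof works with vertex extremal length and transfers the result to
resistances by duality. In Section~\ref{sec:res} we apply our recursion to the resistance
itself.

\subsection{The method and related literature}

\noindent\textbf{Earlier proofs.}
Distance exponents were obtained for long-range percolation by Ding and Sly \cite{DS} and
B\"aumler \cite{B}, and for the mated-CRT map by Gwynne, Holden and Sun \cite{GHS}. These
arguments use special features of the models. The two proofs closest to ours are that of
\cite{BH} and Shiraishi's independent proof for three-dimensional Brownian motion
\cite[Section 2]{Sh}, most of which is not specific to that model. Both introduce a
maximum of distances over subintervals and then proceed in three stages.
\begin{enumerate}
\item A stopping time argument shows that the maximum has an exponential tail.
\item The tail bound shows that its mean is submultiplicative up to a logarithm, and so
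has an exponent.
\item The exponent is transferred to the distance between the endpoints. This uses a
monotonicity property in the length of the interval, together with an averaging argument
at well-chosen scales in \cite{BH} or a grid decomposition in \cite{Sh}.
\end{enumerate}
The inequality $\theta<1$ is proved in \cite{BH} using Kingman's theorem and a refinement
of the logarithm in the second stage. In \cite{Sh} it comes from loop-erased random walk.

\medskip
\noindent\textbf{The present proof.}
We replace all three stages by one inequality, Proposition~\ref{prop:recursion}. It shows
that if the distance between the endpoints is likely to be small at a \emph{single} scale,
then the diameter is small at \emph{every} scale. We can therefore define $\theta$ as the
lower growth exponent of the distance between the endpoints, and no lower bound remains to
be proved. The same inequality with $p=2$, combined with the weak law of large numbers,
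gives $\theta<1$. We do not recover the auxiliary results of \cite{BH} on exponential
tails, tightness and vertex extremal length, none of which is part of the theorems above.

\medskip
\noindent\textbf{Sources of the ingredients.}
We take from \cite{BH} the maximum $\Gamma$ defined below, the comparison in
Lemma~\ref{lem:comparison}, the use of H\"older's inequality to sum over a random set of
blocks, and the use of a single long jump in Lemma~\ref{lem:sublinear}. Lifting a coarse
path to a fine one is standard \cite{B,BH,Sh}, and Ding, Fan and Huang
\cite[Section 2]{DFH} lift flows in a similar way for long-range percolation. Bisection is
a classical way to prove maximal inequalities; see M\'oricz \cite{M76}, and \cite{M94} for
maxima of subadditive families. Those results assume moment bounds for the family.
Lemma~\ref{lem:bisection} uses independence to make do with a bound in probability, in the
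spirit of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. Its nearest relative in the
present setting is the grid decomposition \cite[Lemma 2.5]{Sh}. Our contribution is to
combine bisection and coarse graining into a closed linear recursion.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:discrete}}\label{sec:main}

We assume (I), (T) and (S) from now on. For integers $a<b$ put
\[
F(a,b)=1+D_{[a,b]}(a,b-1)\qquad\text{and}\qquad\Gamma(a,b)=\max_{a<c\leq b}F(a,c),
\]
and abbreviate $F(n)=F(0,n)$ and $\Gamma(n)=\Gamma(0,n)$. These variables lie in
$[1,b-a]$, they are determined by the restriction of $\cX$ to $[a,b]$, and their laws
depend only on $b-a$. Since $F$ counts the vertices of a geodesic, joining two geodesics
by the edge $\{b-1,b\}$ gives
\begin{equation}\label{eq:subadd}
F(a,c)\leq F(a,b)+F(b,c)\qquad\text{for }a<b<c.
\end{equation}
Any two vertices of $G_{[a,b]}$ can be joined, by way of $a$, using at most
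$2\Gamma(a,b)$ vertices. We will prove the following statement.

\begin{theorem}\label{thm:F}
There is $\theta\in[0,1]$ such that $\E F(n)$ and $\E\Gamma(n)$ are both
$n^{\theta+o(1)}$. If $\p(\cX\neq\varnothing)>0$, then $\theta<1$.
\end{theorem}

\subsection{Reduction to block graphs}

We first check that Theorem~\ref{thm:F} suffices.

\begin{lemma}\label{lem:comparison}
For every integer $n\geq1$, the metric $d=d^{(1)}_{[0,n]}$ satisfies
\[
\tfrac14F(n)\leq d(0,n)\leq\sup_{x,y\in[0,n]}d(x,y)\leq4\Gamma(n).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Take a route $u_0,v_0,\ldots,u_\ell,v_\ell$ from $0$ to $n$. Its cost $L$ is at least $1$.
Assign to each of its points a cell in $[0,n]$ containing it. The cells of $u_i$ and $v_i$
are joined by a run of at most $|u_i-v_i|+2$ consecutive cells, and those of $v_i$ and
$u_{i+1}$ are equal or adjacent in $G_{[0,n]}$. Hence $F(n)\leq2L+2\leq4L$. For the last
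inequality, join a cell containing $x$ to a cell containing $y$ by a path with at most
$2\Gamma(n)$ vertices. A route can follow this path at a cost of at most $1$ per vertex
and $1$ per edge.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:discrete} given
Theorem~\ref{thm:F}]
Theorem~\ref{thm:discrete} holds because
\[
\tfrac12F(n)\leq D_{[0,n]}(0,n-1)\leq\max_{x,y}D_{[0,n]}(x,y)\leq2\Gamma(n)
\qquad\text{for }n\geq2.
\]
By (S), the metric $d^{(1/n)}_{[0,1]}$ has the law of
$(x,y)\mapsto n^{-1}d^{(1)}_{[0,n]}(nx,ny)$. So Lemma~\ref{lem:comparison} gives
Theorem~\ref{thm:main} along $\eps=1/n$, and monotonicity of $d^{(\eps)}_{[0,1]}$ in
$\eps$ gives it in general.
\end{proof}

\subsection{A linear recursion}\label{subsec:recursion}

For $p\geq1$ let $h_p(n)=\|\Gamma(n)\|_p=\E[\Gamma(n)^p]^{1/p}$, which is non-decreasing
in $n$. The whole proof rests on the next inequality.

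\begin{proposition}\label{prop:recursion}
For all integers $n,m\geq1$ and all real $p\geq1$ and $k>0$,
\[
h_p(2nm)\leq\Bigl(2^{1/p}+\p\bigl(F(n)>k\bigr)^{1/p}\Bigr)h_p(nm)
+2k^{1-1/p}n^{1/p}\,h_p(m).
\]
\end{proposition}

The first step is to cut the interval in half.

\begin{lemma}\label{lem:bisection}
Let $N\geq1$ be an integer and let $A$ be an event determined by the restriction of $\cX$
to $[0,N]$. Then
\[
h_p(2N)\leq\bigl(2^{1/p}+\p(A^c)^{1/p}\bigr)h_p(N)+\|F(N)\one_A\|_p.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bisection}]
Let $\Gamma'=\Gamma(0,N)$ and $\Gamma''=\Gamma(N,2N)$. By \eqref{eq:subadd} we have
$\Gamma(2N)\leq\max\{\Gamma',F(N)+\Gamma''\}$. Using $F(N)\leq\Gamma'$ when $A$ fails, we
obtain
\[
\Gamma(2N)\leq\max\{\Gamma',\Gamma''\}+\Gamma''\one_{A^c}+F(N)\one_A.
\]
The first term has $L^p$ norm at most $2^{1/p}h_p(N)$, since its $p$th power is at most
$(\Gamma')^p+(\Gamma'')^p$. The second has norm $\p(A^c)^{1/p}h_p(N)$, since $\Gamma''$ is
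independent of $A$ by (I). Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Split the vertices of $G_{[0,nm]}$ into the blocks $V_i=\{im,\ldots,(i+1)m-1\}$,
$0\leq i<n$, and put $\Gamma_i=\Gamma(im,(i+1)m)$. Let $H$ be the block graph of
$m^{-1}\cX$ on $\{0,\ldots,n-1\}$. It is determined by the restriction of $\cX$ to
$[0,nm]$, and by (S) it has the law of $G_{[0,n]}$. If $i$ and $j$ are adjacent in $H$,
then some edge of $G_{[0,nm]}$ joins $V_i$ to $V_j$, because the cells of $V_i$ cover
$[im,(i+1)m]$.

Let $\pi$ be the vertex set of a geodesic from $0$ to $n-1$ in $H$. We can travel from $0$
to $nm-1$ by visiting the blocks of this geodesic in turn, using at most $2\Gamma_i$
vertices in $V_i$. On the event $A=\{|\pi|\leq k\}$, H\"older's inequality therefore gives
\[
F(nm)\leq2\sum_{i\in\pi}\Gamma_i
\leq2k^{1-1/p}\Bigl(\sum_{i=0}^{n-1}\Gamma_i^p\Bigr)^{1/p}.
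\]
Thus $\|F(nm)\one_A\|_p\leq2k^{1-1/p}n^{1/p}h_p(m)$. The event $A$ is determined by $H$,
and $\p(A^c)=\p(F(n)>k)$. Now apply Lemma~\ref{lem:bisection} with $N=nm$.
\end{proof}

\subsection{Existence of the exponent}\label{subsec:existence}

With $n$ held fixed, a recursion of this form is solved by induction.

\begin{lemma}\label{lem:solve}
Let $h:\{1,2,\ldots\}\to[0,\infty)$ be non-decreasing. Suppose that, for some integer
$n\geq1$ and some $K_1,K_2\geq0$, we have $h(2nm)\leq K_1h(nm)+K_2h(m)$ for all $m\geq1$.
If $\beta>0$ satisfies
\begin{equation}\label{eq:criterion}
K_1+K_2n^{-\beta}<2^\beta,
\end{equation}
then $h(N)=O(N^\beta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Given $N$, let $m=\lceil N/(2n)\rceil$, so that $h(N)\leq K_1h(nm)+K_2h(m)$. As
$N\to\infty$ we have $nm/N\to1/2$. By \eqref{eq:criterion} there is thus an $N_0$ such
that $nm<N$ and $K_1(nm)^\beta+K_2m^\beta\leq N^\beta$ whenever $N>N_0$. The bound
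$h(N)\leq h(N_0)N^\beta$ is clear for $N\leq N_0$, and follows for all $N$ by strong
induction.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $\theta=\liminf_{n\to\infty}\log\E F(n)/\log n\in[0,1]$. Then $\E F(n)$ and
$\E\Gamma(n)$ are both $n^{\theta+o(1)}$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
Fix $\beta>\alpha>\theta$, and choose $p\geq1$ with $\alpha+1/p<\beta$. By Markov's
inequality, $\p(F(n)>n^\alpha)\to0$ along a subsequence. Apply
Proposition~\ref{prop:recursion} with $k=n^\alpha$. The left side of \eqref{eq:criterion}
is then at most
\[
2^{1/p}+\p\bigl(F(n)>n^\alpha\bigr)^{1/p}+2n^{\alpha+1/p-\beta},
\]
which tends to $2^{1/p}<2^\beta$ along the subsequence. So \eqref{eq:criterion} holds for
some $n$, and Lemma~\ref{lem:solve} gives
\[
\E F(N)\leq\E\Gamma(N)\leq h_p(N)=O(N^\beta).
\]
This holds for every $\beta>\theta$, while $\E F(N)\geq N^{\theta-o(1)}$ by the definition
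of $\theta$.
\end{proof}

\subsection{Sublinearity for non-trivial quotients}

To show that $\theta<1$ we need one scale at which $F(n)/n$ is likely to be small.

\begin{lemma}\label{lem:sublinear}
If $\p(\cX\neq\varnothing)>0$, then $\E F(n)/n\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sublinear}]
By \eqref{eq:subadd} and Fekete's lemma, $c_n=\E F(n)/n$ has a limit $c$. The variable
\[
S_n=\frac1n\sum_{i=0}^{n-1}\frac{F(in,(i+1)n)}{n}
\]
is an average of $n$ independent $[0,1]$-valued variables of mean $c_n$, so $S_n\to c$ in
probability by Chebyshev's inequality. The difference $S_n-F(n^2)/n^2$ is non-negative by
\eqref{eq:subadd}, and its mean $c_n-c_{n^2}$ tends to $0$. Hence $F(n^2)/n^2\to c$ in
probability.

Fix $0<\eta<1/2$. Say that a pair \emph{bridges} an interval $[a,b]$ if it has one point
in $[a,a+\eta(b-a)]$ and the other in $[b-\eta(b-a),b]$. By (T) and (S), the probability
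$q$ that some pair of $\cX$ bridges $[a,b]$ is the same for all $a<b$. Every pair bridges
some interval with rational endpoints, so $q>0$. If a pair of $\cX$ bridges $[0,N]$, then
$F(N)\leq2\eta N+2$. This has probability at least $q$ for every $N$, so $c\leq2\eta$.
Letting $\eta\downarrow0$ gives $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The first assertion is Corollary~\ref{cor:exponent}. Suppose that
$\p(\cX\neq\varnothing)>0$, and apply Proposition~\ref{prop:recursion} with $p=2$ and
$k=n/16$. For $\beta=1$, condition \eqref{eq:criterion} reads
\[
\sqrt2+\p\bigl(F(n)>n/16\bigr)^{1/2}+\tfrac12<2.
\]
This holds for some $n$, by Lemma~\ref{lem:sublinear} and Markov's inequality. With that
$n$ fixed, \eqref{eq:criterion} also holds for some $\beta\in(0,1)$ by continuity.
Lemma~\ref{lem:solve} now gives $\theta\leq\beta<1$.
\end{proof}

\begin{remark}
Sections~\ref{subsec:recursion} and \ref{subsec:existence} use (S) only through the bound
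$\p(A^c)\leq\p(F(n)>k)$. The two formulas in Theorem~\ref{thm:discrete} therefore hold,
with $\theta$ as in Corollary~\ref{cor:exponent}, when (S) is weakened to hypothesis (D)
of \cite{BH}, namely that $\delta\cX$ stochastically dominates $\cX$ for $0<\delta\leq1$.
\end{remark}

\section{Effective resistances}\label{sec:res}

We now prove Theorem~\ref{thm:res}. We use two standard facts about a finite connected
graph \cite[Chapter 2]{LP}: the effective resistance is a metric, and the resistance
between $u$ and $v$ is the least energy $\sum_eJ(e)^2$ of a unit flow $J$ from $u$ to $v$
(Thomson's principle). The second fact implies that resistance is at most graph distance,
and that it cannot increase when the graph is enlarged. Put
\[
F_\res(a,b)=1+R_{[a,b]}(a,b-1)\qquad\text{and}\qquad
\Gamma_\res(a,b)=\max_{a<c\leq b}F_\res(a,c),
\]
with the same abbreviations as before. By the facts just recalled,
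$1\leq F_\res(a,b)\leq b-a$, the family $F_\res$ satisfies \eqref{eq:subadd}, and
\begin{equation}\label{eq:radius}
R_{[a,b]}(a,v)\leq\Gamma_\res(a,b)-1\qquad\text{for every vertex $v$ of }G_{[a,b]}.
\end{equation}
The proof of Lemma~\ref{lem:bisection} therefore applies word for word to $F_\res$ and
$h^\res_p(n)=\|\Gamma_\res(n)\|_p$. Only the coarse graining has to be redone.

\subsection{Coarse graining of flows}

Fix $n\geq2$ and $m\geq1$, and let $H$ and $V_i$ be as in the proof of
Proposition~\ref{prop:recursion}.

\begin{lemma}\label{lem:flows}
Let $\Delta$ be the largest degree in $H$, let $r$ be the resistance between $0$ and $n-1$
in $H$, and let $M=\max_{0\leq i<n}\Gamma_\res(im,(i+1)m)$. Then
$F_\res(nm)\leq3\Delta(1+r)M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flows}]
Orient the edges of $H$. For each edge $e=(i,j)$, choose an edge $(u,v)$ of $G_{[0,nm]}$
with $u\in V_i$ and $v\in V_j$. Let $\phi_e$ be the unit flow from $im$ to $jm$ that goes
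from $im$ to $u$ inside $V_i$, crosses $(u,v)$, and goes from $v$ to $jm$ inside $V_j$,
with the least possible energy in each of the two blocks. By \eqref{eq:radius}, each of
these two energies is at most $M$.

Let $J$ be a unit flow of energy $r$ from $0$ to $n-1$ in $H$. Then $\sum_eJ(e)\phi_e$ is
a unit flow from $0$ to $(n-1)m$. Its energy on the edges between blocks is $r$. By the
triangle inequality in $\ell^2$ and Cauchy--Schwarz, its energy inside $V_i$ is at most
\[
M\Bigl(\sum_{e\ni i}|J(e)|\Bigr)^2\leq M\Delta\sum_{e\ni i}J(e)^2.
\]
Summing over $i$ gives $R_{[0,nm]}(0,(n-1)m)\leq r+2M\Delta r\leq3M\Delta r$. The
resistance between $(n-1)m$ and $nm-1$ is at most $M-1$ by \eqref{eq:radius}. Hence
$F_\res(nm)\leq3M\Delta r+M\leq3\Delta(1+r)M$.
\end{proof}

\subsection{The resistance exponent}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
In the notation of Lemma~\ref{lem:flows}, the variable $\Delta(1+r)$ is determined by $H$
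and has the law of $\Delta_nF_\res(n)$, and $\|M\|_p\leq n^{1/p}h_p^\res(m)$. Applying
Lemma~\ref{lem:bisection} with $N=nm$ and $A=\{\Delta(1+r)\leq k\}$ gives
\begin{equation}\label{eq:resrecursion}
h^\res_p(2nm)\leq\Bigl(2^{1/p}+\p\bigl(\Delta_nF_\res(n)>k\bigr)^{1/p}\Bigr)h^\res_p(nm)
+3kn^{1/p}\,h^\res_p(m).
\end{equation}

Let $\theta_\res=\liminf_{n\to\infty}\log\E F_\res(n)/\log n\in[0,1]$. Fix
$\beta>\alpha>\theta_\res$, choose $p\geq1$ with $\alpha+1/p<\beta$, and put
$\eta=(\alpha-\theta_\res)/2$. By Markov's inequality and (L),
\[
\p\bigl(\Delta_nF_\res(n)>n^\alpha\bigr)
\leq\p(\Delta_n>n^\eta)+n^{\eta-\alpha}\,\E F_\res(n)\longrightarrow0
\]
along a subsequence. Take $k=n^\alpha$ in \eqref{eq:resrecursion}. Along this subsequence
the left side of \eqref{eq:criterion} tends to $2^{1/p}<2^\beta$, so
$h_p^\res(N)=O(N^\beta)$ by Lemma~\ref{lem:solve}. As $\beta>\theta_\res$ was arbitrary,
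$\E F_\res(n)$ and $\E\Gamma_\res(n)$ are both $n^{\theta_\res+o(1)}$.

Finally, \eqref{eq:radius} and the triangle inequality give
\[
F_\res(n)-1=R_{[0,n]}(0,n-1)\leq\max_{x,y}R_{[0,n]}(x,y)\leq2\Gamma_\res(n).
\]
This proves the upper bounds, and also the lower bounds if $\theta_\res>0$. If
$\theta_\res=0$, note that a unit flow out of $0$ has energy at least $1/\Delta_n$ by
Cauchy--Schwarz. Hence $\E R_{[0,n]}(0,n-1)\geq\E[1/\Delta_n]\geq n^{-o(1)}$ by (L).
\end{proof}

\end{document}
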